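\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\xhdr}[1]{\paragraph{\bf #1}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Rb}{\overline{R}}

\begin{document}
\title{Combinatorial Auctions with an Endowment Effect Smaller than $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babaioff, Dobzinski and Oren [EC'18] proved that a market with submodular bidders has a Walrasian equilibrium if ownership multiplies values by $\alpha=2$. We show that a smaller factor suffices in every such market, and we find the exact factor in terms of how many items can interact in a valuation.

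A valuation has \emph{width} at most $k$ if it is additive across blocks of at most $k$ items; different bidders may have different blocks. Our main result is that for submodular valuations of width at most $k$, every welfare maximizing allocation is an equilibrium allocation for $\alpha=2-\frac{1}{k-1}$. This is optimal for every $k\geq 3$ and every number $n\geq 2$ of bidders: below this value there may be no equilibrium at all. Taking $k$ to be the number of items $m$, we get that $\alpha=2-\frac1{m-1}$ supports every welfare maximizing allocation of every submodular market, and this statement is also tight. The proof decomposes any obstruction to the existence of prices into trading paths and cycles.

We also characterize the individual factors that guarantee an equilibrium in all submodular markets: they are exactly those with $(\alpha_i-1)(\alpha_{i'}-1)\geq 1$ for every two distinct bidders $i,i'$.
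\end{abstract}

\section{Introduction}

Item prices cannot always clear a market of indivisible goods. They can when the valuations are gross substitutes \cite{KC82}, but already with submodular valuations there may be no Walrasian equilibrium \cite{GS99}. Babaioff, Dobzinski and Oren \cite{BDO18} showed that existence is restored by the \emph{endowment effect} \cite{Tha80}, the tendency to value an item more highly once it is owned. In this paper we ask how strong the effect has to be.

\xhdr{The Model.} In the model of \cite{BDO18}, a bidder with valuation $v$ who owns a bundle $S$ values a bundle $T$ at $v(T)+(\alpha-1)\cdot v(S\cap T)$. The parameter $\alpha\geq1$ is the intensity of the effect. An allocation is \emph{supported} by $\alpha$ if some prices make it a Walrasian equilibrium for these modified valuations. The \emph{endowment gap} of a class of valuations is the threshold intensity above which every instance in the class has a supported allocation.

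The main theorem of \cite{BDO18} is that with submodular valuations every local optimum of the welfare is supported by $2$. That paper also proves a lower bound of $\frac32$ on the endowment gap, for both submodular and budget additive valuations. Later work has mostly varied the model. Ezra, Feldman and Friedler \cite{EFF20} study other formulations of the effect. They find a stronger one that handles XOS valuations, and a weaker one, based on sums of marginal values, that still handles submodular valuations. Lehmann \cite{Leh18} and Feldman, Shabtai and Wolfenfeld \cite{FSW22} study related relaxations of Walrasian equilibrium, which extend the conditional equilibria of \cite{FKL12}. To our knowledge, no intensity below $2$ was known to suffice for general submodular valuations in the model of \cite{BDO18}, even one that depends on the size of the market.

\xhdr{Results.} Say that a valuation has \emph{width} at most $k$ if the items can be partitioned into blocks of size at most $k$ so that values add up across blocks. Each bidder has his own partition, so the market itself need not split into parts. For example, a bidder who cares about only $k$ of the items has width at most $k$. Every valuation on $m$ items has width at most $m$.

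Our main result is that \emph{the endowment gap of submodular valuations of width at most $k$ is exactly}
\[
2-\frac{1}{k-1},
\]
\emph{for every $k\geq 2$ and every number $n\geq2$ of bidders} (Theorems \ref{thm-main} and \ref{thm-gap}). At $k=2$ the valuations are gross substitutes and no endowment effect is needed. The bound of \cite{BDO18} is the limit as $k$ grows. The upper bound holds for every welfare maximizing allocation, and the lower bound rules out all allocations.

Taking $k=m$ improves the bound of \cite{BDO18} with no assumption beyond submodularity: \emph{every welfare maximizing allocation is supported by $2-\frac1{m-1}$}. For each $m\geq3$ no smaller intensity has this property (Proposition \ref{prop-tight}). With four bidders, our lower bound on the gap needs only budget additive valuations. As a by-product, the endowment gap of this class, which was left open in \cite{BDO18}, is $2$, although no single instance requires $2$.

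The prices in \cite{BDO18} are the marginal values of the items to their owners. Our prices solve a system of linear inequalities. As in the classical theory \cite{BM97}, the only obstruction to a solution is a profitable collection of deviations in which each item is taken as often as it is given up. We bound the gain from a deviation by an average of single-item additions, drops and swaps, and then reassemble these into trading paths and cycles. No such trade can improve an optimal allocation, so there is no obstruction. Paths and cycles of swaps are a standard tool for gross substitutes \cite{Mur96,PL17}, where the exchange property of the valuations handles a bidder who appears several times in one cycle. Submodular valuations lack this property. The main step of our proof (Lemma \ref{lem-decomposition}) is a decomposition in which no bidder is visited twice.

We add two further results. First, the width can be replaced by the size of the bundles: a welfare maximizing allocation with bundles of at most $r$ items is supported by $2-\frac1{2r}$, with explicit prices (Proposition \ref{prop-bundles}). Second, when bidders have individual intensities, an equilibrium exists in all submodular markets if and only if $(\alpha_i-1)(\alpha_{i'}-1)\geq1$ for all $i\neq i'$ (Theorem \ref{thm-individual}). Thus the other bidders can compensate for one bidder with an intensity strictly between $1$ and $2$, but never for two.

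\xhdr{Open Questions.} If only the number of items is bounded and we may choose any allocation, we determine the endowment gap to be $2-\Theta(1/m)$, but we do not determine the constant. The gap lies between $2-1/\lfloor (m-1)/2\rfloor$ and $2-1/(m-1)$. By Proposition \ref{prop-tight}, a better upper bound would have to use allocations that do not maximize the welfare. A similar factor of $2$ remains for bidders who want at most $r$ items, where the gap lies between $2-\frac1r$ and $2-\frac1{2r}$.

\section{The Model}

An instance consists of a set $M$ of $m$ items and $n$ players with valuations $v_i:2^M\to\mathbb R_+$. All valuations are monotone and satisfy $v_i(\emptyset)=0$. We write $v(T|S)=v(S\cup T)-v(S)$, use $S-T$ for set difference, and omit the braces around single items. For a vector $p\in\mathbb R^M$ we write $p(S)=\sum_{j\in S}p_j$. A valuation is \emph{submodular} if $v(j|S)\geq v(j|T)$ whenever $S\subseteq T$ and $j\notin T$. It is \emph{budget additive} if it is the minimum of an additive valuation and a constant. Budget additive valuations are submodular.

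An allocation $S=(S_1,\ldots,S_n)$ is a list of disjoint bundles, and its welfare is $\sum_i v_i(S_i)$. The following definitions are from \cite{BDO18}. A player with intensity $\alpha_i\geq1$ who owns $S_i$ has the \emph{endowed valuation}
\[
v_i^{S_i,\alpha_i}(T)=v_i(T)+(\alpha_i-1)\cdot v_i(S_i\cap T).
\]
An allocation $S$ and non-negative prices $p$ form an \emph{$(\alpha_1,\ldots,\alpha_n)$-endowed equilibrium} if:
\begin{enumerate}
\item For every player $i$, the profit $v_i^{S_i,\alpha_i}(T)-p(T)$ is maximized at $T=S_i$.
\item Unallocated items have price $0$.
\end{enumerate}
If such prices exist when all intensities equal $\alpha$, then $S$ is \emph{supported} by $\alpha$. Raising an intensity preserves an equilibrium, since $v_i(S_i\cap T)$ is maximized at $T=S_i$. The \emph{endowment gap} of an instance is the infimum of the values $\alpha\geq1$ that support some allocation. The endowment gap of a class of instances is the supremum of their gaps.

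\begin{definition}
A valuation $v$ has \emph{width at most $k$} if $M$ has a partition into \emph{blocks} $B_1,\ldots,B_s$ of size at most $k$ such that $v(T)=\sum_{h=1}^s v(T\cap B_h)$ for every bundle $T$.
\end{definition}

We will use two simple observations. The first follows by comparing $S_i$ with the bundles that differ from it in one item.

\begin{observation}\label{obs-single}
In an endowed equilibrium, $p_j\leq\alpha_i\cdot v_i(j|S_i-j)$ for every $j\in S_i$, and $p_j\geq v_i(j|S_i)$ for every $j\notin S_i$.
\end{observation}

To \emph{split} player $i$, replace him by one new player for each of his blocks $B$. The new player has valuation $T\mapsto v_i(T\cap B)$, intensity $\alpha_i$, and bundle $S_i\cap B$.

\begin{observation}\label{obs-split}
An allocation and non-negative prices form an endowed equilibrium before splitting if and only if they do after splitting. A welfare maximizing allocation remains welfare maximizing after splitting.
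\end{observation}
\begin{proof}
The profit of $i$ from $T$ is the sum of the profits of the new players from the sets $T\cap B$, and a new player gains nothing by buying items outside his block. This gives the first statement. For the second, take any allocation of the split instance and give player $i$ the items that his new players hold inside their own blocks. The welfare does not change.
\end{proof}

\section{The Gain from a Deviation}

Suppose that a player gives up a set $D$ of his items and takes a set $A$ of other items. The next lemma bounds the change in his endowed value. Its first part is essentially the estimate behind the theorem of \cite{BDO18} (see also \cite{EFF20}). The second part is the one that we use below $\alpha=2$.

\begin{lemma}\label{lem-gain}
Let $v$ be submodular, let $D\subseteq S\subseteq M$ and $A\subseteq M-S$, and let $\alpha\geq1$. Put $\mu_d=v(d|S-d)$ for $d\in S$, and
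\[
\Delta=v^{S,\alpha}\big((S-D)\cup A\big)-v^{S,\alpha}(S).
\]
\begin{enumerate}
\item We have $\Delta\leq v(A|S)-(\alpha-1)\cdot\mu(D)$.
\item If $\alpha=2-\gamma$ with $0\leq\gamma\leq1$, then
\[
\Delta\leq(1-\gamma|D|)\cdot v(A|S)+\gamma\sum_{d\in D}v(A|S-d)-\mu(D).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu'_d=v(d|(S\cup A)-d)\geq0$. By submodularity, removing a set from a bundle costs at least the sum of the costs of removing each of its items alone. Hence
\begin{align*}
\Delta&=v(A|S)-v\big(D|(S-D)\cup A\big)-(\alpha-1)\cdot v(D|S-D)\\
&\leq v(A|S)-\mu'(D)-(\alpha-1)\cdot\mu(D).
\end{align*}
This proves the first part. For the second, use $\mu'(D)\geq\gamma\mu'(D)$ to get
\[
\Delta\leq v(A|S)-\mu(D)+\gamma\sum_{d\in D}(\mu_d-\mu'_d),
\]
and substitute the identity $\mu_d-\mu'_d=v(A|S-d)-v(A|S)$.
\end{proof}

\section{The Main Result: The Endowment Gap at Width $k$ is at Most $2-\frac{1}{k-1}$}

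\begin{theorem}\label{thm-main}
Let $k\geq2$ and let $v_1,\ldots,v_n$ be submodular valuations of width at most $k$. Then every welfare maximizing allocation $O=(O_1,\ldots,O_n)$ is supported by every $\alpha\geq2-\frac1{k-1}$. In particular, in every instance with submodular valuations and $m\geq2$ items, every welfare maximizing allocation is supported by $2-\frac1{m-1}$.
\end{theorem}

Throughout this section $K=k-1$. We begin by simplifying the instance. Add two players with the zero valuation, whose blocks are single items, and give the unallocated items to the first of them. Then split all the players. By Observation \ref{obs-split} the resulting allocation maximizes the welfare. It suffices to support this allocation, since by Observation \ref{obs-single} the items of the added players will have price $0$. We may therefore assume that:
\begin{itemize}
\item Each player $i$ has a set $N_i\supseteq O_i$ of at most $k$ items such that $v_i(T)=v_i(T\cap N_i)$ for all $T$. We write $I_i=N_i-O_i$ and $t_i=|O_i|$, so $|I_i|\leq k-t_i$.
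\item Every item is allocated, and every item belongs to $I_i$ for at least one player $i$.
\end{itemize}

\begin{definition}
For $a\in I_i$ and $d\in O_i$, player $i$ has the following \emph{moves}:
\begin{itemize}
\item an \emph{addition}, which takes $a$ and has value $v_i(a|O_i)$;
\item a \emph{drop}, which gives $d$ and has value $-v_i(d|O_i-d)$;
\item a \emph{swap}, which takes $a$, gives $d$, and has value $v_i(a|O_i-d)-v_i(d|O_i-d)$.
\end{itemize}
A \emph{trade} is a sequence of moves in which each move after the first takes the item given by the previous one, and which has one of two forms:
\begin{itemize}
\item A \emph{cycle} consists of swaps of distinct players, and its first move takes the item given by its last move.
\item A \emph{path} consists of a drop, then zero or more swaps, then an addition. Its players are distinct, except that the first and the last may coincide.
\end{itemize}
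\end{definition}

\begin{claim}\label{claim-trade}
The total value of the moves in a trade is at most $0$.
\end{claim}
\begin{proof}
Carrying out the moves turns $O$ into another allocation. For a player who makes one move, the change in his value is the value of that move. If the same player drops $d$ and adds $a$, the change is $v_i(a|O_i-d)-v_i(d|O_i-d)$, which by submodularity is at least the sum of the values of his two moves. So the total value is at most the change in the welfare, and this is at most $0$.
\end{proof}

\begin{definition}
A \emph{deviation} is a triple $x=(i,A,D)$ with $A\subseteq I_i$ and $D\subseteq O_i$. The \emph{moves of $x$} are the following moves of player $i$:
\begin{itemize}
\item for each $a\in A$ and $d\in D$, one swap that takes $a$ and gives $d$;
\item for each $a\in A$, $K-|D|$ copies of the addition of $a$;
\item for each $d\in D$, $K-|A|$ copies of the drop of $d$.
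\end{itemize}
A finite list of deviations, possibly with repetitions, is \emph{balanced} if every item appears in as many of the sets $A$ as of the sets $D$.
\end{definition}

Since $|A|+|D|\leq K+1$, every multiplicity that occurs in this definition is non-negative. The moves of $x$ take each item of $A$ exactly $K$ times and give each item of $D$ exactly $K$ times. The following lemma is proved in Subsection \ref{subsec-decomposition}.

\begin{lemma}\label{lem-decomposition}
The multiset of all moves of a balanced list of deviations can be partitioned into trades.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The total value of the moves of a deviation $x=(i,A,D)$ is
\[
V(x)=(K-|D|)\sum_{a\in A}v_i(a|O_i)+\sum_{d\in D}\sum_{a\in A}v_i(a|O_i-d)-K\sum_{d\in D}v_i(d|O_i-d).
\]
We claim that some $p\in\mathbb R^M$ satisfies
\begin{equation}\label{eq-prices}
p(A)-p(D)\geq V(x)/K\qquad\text{for every deviation }x=(i,A,D).
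\end{equation}
Otherwise, by Farkas' lemma, there are weights $\lambda_x\geq0$ such that $\sum_x\lambda_xV(x)>0$ and, for every item $j$, the deviations with $j\in A$ have the same total weight as those with $j\in D$. The non-negative weight vectors with the latter property form a rational polyhedral cone. This cone is generated by integer vectors, so we may take the weights to be integers. We obtain a balanced list whose moves have positive total value. This contradicts Lemma \ref{lem-decomposition} and Claim \ref{claim-trade}.

Fix a solution $p$ of \eqref{eq-prices}. Every item $a$ lies in some $I_i$, and the deviation $(i,\{a\},\emptyset)$ gives $p_a\geq v_i(a|O_i)\geq0$. In particular, player $i$ gains nothing by buying items outside $N_i$. It remains to compare $O_i$ with the bundles $(O_i-D)\cup A$, where $x=(i,A,D)$ is a deviation.

Let $\alpha=2-\frac1K$ and apply the second part of Lemma \ref{lem-gain} with $\gamma=\frac1K$. If $A\neq\emptyset$ then $1-\gamma|D|\geq0$, so by submodularity we can replace each marginal value of $A$ in that bound by the sum of the marginal values of its items. If $A=\emptyset$ these terms vanish. In both cases
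\[
v_i^{O_i,\alpha}\big((O_i-D)\cup A\big)-v_i^{O_i,\alpha}(O_i)\leq V(x)/K\leq p(A)-p(D).
\]
Hence $O_i$ maximizes the profit of player $i$.
\end{proof}

\subsection{Decomposing a Balanced List into Trades}\label{subsec-decomposition}

We now prove Lemma \ref{lem-decomposition}. It is easy to string the moves together so that the items match. The difficulty is to avoid returning to a player. The idea is that we only need to link two swaps when an item passes to a player whose bundle is at least as large as that of its owner. The number of items that such a link forbids later in the trade is at most the increase in the bundle size. These bounds telescope, so an allowed item is always left.

\begin{proof}[Proof of Lemma \ref{lem-decomposition}]
Form a directed multigraph whose vertices are the members of the list. For each item $j$, match the vertices with $j\in D$ bijectively to the vertices with $j\in A$, and draw an arc labeled $j$ from each of the former to its partner. Thus a vertex $(i,A,D)$ has one entering arc for each item of $A$ and one leaving arc for each item of $D$. We write $[a,x,d]$ for the swap of vertex $x$ that takes $a$ and gives $d$.

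We will remove trades one at a time, and will occasionally change the matchings. Consider an arc $e$ labeled $j$ from a vertex $x$ of player $u$ to a vertex $y$ of player $w$. Since $j\in O_u\cap I_w$, we have $u\neq w$, $t_u\geq1$ and $k-t_w\geq1$. Define
\begin{align*}
L(e)&=\{a:\text{the swap }[a,x,j]\text{ remains}\}, & \Lb(e)&=I_u-L(e),\\
R(e)&=\{d:\text{the swap }[j,y,d]\text{ remains}\}, & \Rb(e)&=O_w-R(e).
\end{align*}
Each arc also has an integer counter $c(e)$, initially $K$. Call $e$ \emph{crowded} if $|L(e)|+|R(e)|>c(e)$. We maintain two invariants, both of which hold initially:
\begin{itemize}
\item[(I1)] For each item $j$, the number of remaining moves that take $j$ and the number of remaining moves that give $j$ both equal the sum of $c(e)$ over the arcs labeled $j$.
\item[(I2)] Every crowded arc satisfies $K-c(e)\leq|\Lb(e)-R(e)|$ and $K-c(e)\leq|\Rb(e)-L(e)|$.
\end{itemize}

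\begin{claim}\label{claim-crowded}
Let $e$ be a crowded arc from a vertex of player $u$ to a vertex of player $w$. Then:
\begin{enumerate}
\item[(i)] $c(e)\geq|L(e)|+t_u-1\geq|L(e)|$ and $c(e)\geq|R(e)|$.
\item[(ii)] $|R(e)-\Lb(e)|\geq t_u$ and $|L(e)-\Rb(e)|\geq k-t_w$.
\item[(iii)] $|\Lb(e)|\leq t_w-t_u$ and $|\Rb(e)|\leq t_w-t_u$. In particular, $t_u\leq t_w$.
\end{enumerate}
\end{claim}
\begin{proof}
We omit the argument $e$. Substituting $|\Lb|\leq k-t_u-|L|$ and $|\Rb|=t_w-|R|$ into (I2) gives
\[
c\geq|L|+t_u-1+|\Lb\cap R|\qquad\text{and}\qquad c\geq|R|+(k-t_w)-1+|\Rb\cap L|.
\]
This proves (i). Combining these inequalities with $c\leq|L|+|R|-1$ proves (ii). By (ii) we have $|L|\geq k-t_w$ and $|R|\geq t_u$, which proves (iii).
\end{proof}

It follows that every arc, crowded or not, satisfies $c(e)\geq\max\{|L(e)|,|R(e)|\}$. The next claim finds the swaps of the trade that we will remove.

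\begin{claim}\label{claim-find}
Suppose that some swap remains. Then there are vertices $x_1,\ldots,x_\ell$ of distinct players $i_1,\ldots,i_\ell$, with $\ell\geq1$, and items $j_0,\ldots,j_\ell$, such that all the swaps $[j_{h-1},x_h,j_h]$ remain and the following holds. Let $e_0$ be the arc labeled $j_0$ that enters $x_1$, and for $h\geq1$ let $e_h$ be the arc labeled $j_h$ that leaves $x_h$.
\begin{enumerate}
\item[(a)] For $1\leq h<\ell$, the arc $e_h$ is crowded and enters $x_{h+1}$. Moreover, $j_{h-1}=j_{h+1}$ or $L(e_h)\cap R(e_h)=\emptyset$.
\item[(b)] Either $j_0=j_\ell$ (the \emph{closed} case), or neither $e_0$ nor $e_\ell$ is crowded, $j_0\notin\bigcup_hO_{i_h}$ and $j_\ell\notin\bigcup_hI_{i_h}$ (the \emph{open} case).
\end{enumerate}
\end{claim}
\begin{proof}
If no arc is crowded, any remaining swap gives the open case with $\ell=1$. If a crowded arc $e$ from $x$ to $y$ with label $j$ has an item $d\in L(e)\cap R(e)$, then $[d,x,j]$ and $[j,y,d]$ give the closed case with $\ell=2$. So assume that there are crowded arcs and that $L(e)\cap R(e)=\emptyset$ for all of them.

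Take a longest directed path $x_1,\ldots,x_\ell$ in the graph with the following properties: its players $i_1,\ldots,i_\ell$ are distinct; its arcs $e_1,\ldots,e_{\ell-1}$, with labels $j_1,\ldots,j_{\ell-1}$, are crowded; and the swap $[j_{h-1},x_h,j_h]$ remains for every $1<h<\ell$. A single crowded arc is such a path, so $\ell\geq2$. By Claim \ref{claim-crowded},
\begin{align*}
\sum_{h=1}^{\ell-2}|\Lb(e_h)|&\leq t_{i_{\ell-1}}-t_{i_1}<t_{i_{\ell-1}}\leq|R(e_{\ell-1})-\Lb(e_{\ell-1})|,\\
\sum_{h=2}^{\ell-1}|\Rb(e_h)|&\leq t_{i_\ell}-t_{i_2}<k-t_{i_2}\leq|L(e_1)-\Rb(e_1)|.
\end{align*}
We can therefore choose items
\[
d\in R(e_{\ell-1})-\bigcup_{h=1}^{\ell-1}\Lb(e_h)\qquad\text{and}\qquad a\in L(e_1)-\bigcup_{h=1}^{\ell-1}\Rb(e_h).
\]
The swaps $[a,x_1,j_1]$ and $[j_{\ell-1},x_\ell,d]$ remain. There are three possibilities.
\begin{itemize}
\item If $d\in I_{i_h}$ for some $h<\ell$, then $d\in L(e_h)$, so $[d,x_h,j_h]$ remains. The vertices $x_h,\ldots,x_\ell$, with $d$ as the first and last item, give the closed case.
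\item If $a\in O_{i_h}$ for some $h>1$, then $a\in R(e_{h-1})$, so $[j_{h-1},x_h,a]$ remains. The vertices $x_1,\ldots,x_h$, with $a$ as the first and last item, give the closed case.
\item Otherwise put $j_0=a$ and $j_\ell=d$. Since $a\in I_{i_1}$ and $d\in O_{i_\ell}$, we have $j_0\notin\bigcup_hO_{i_h}$ and $j_\ell\notin\bigcup_hI_{i_h}$. Hence the tail of $e_0$ and the head of $e_\ell$ belong to players outside the path. If either arc were crowded, we could extend the path by that arc. So we are in the open case.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{claim-remove}
If some swap remains, then we can remove a trade that contains a swap, and update the counters and the matchings so that (I1) and (I2) still hold.
\end{claim}
\begin{proof}
We will remove the swaps of Claim \ref{claim-find}. This affects the sets $L$ and $R$ only on the arcs $e_0,\ldots,e_\ell$. The items $j_1,\ldots,j_\ell$ have distinct owners, and $j_0$ either equals $j_\ell$ or differs from all of them. So these arcs are distinct, except that possibly $e_0=e_\ell$. To keep (I1), for each item of the trade we must decrease by $1$ the counter of one arc with that label. Two kinds of updates clearly preserve (I2):
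\begin{itemize}
\item[(U1)] Deleting items from $L(e)$ or $R(e)$ without changing $c(e)$. This cannot make an arc crowded, and the sets $\Lb(e)-R(e)$ and $\Rb(e)-L(e)$ can only grow.
\item[(U2)] Deleting at least one item from $L(e)$ or $R(e)$ and decreasing $c(e)$ by $1$, when $e$ is not crowded. The arc stays uncrowded.
\end{itemize}

For $1\leq h<\ell$, decrease $c(e_h)$ by $1$. The removal deletes $j_{h-1}$ from $L(e_h)$ and $j_{h+1}$ from $R(e_h)$. By (a), neither item is left in $L(e_h)\cup R(e_h)$. Thus $j_{h-1}$ joins $\Lb(e_h)-R(e_h)$ and $j_{h+1}$ joins $\Rb(e_h)-L(e_h)$, so (I2) is preserved on $e_h$. It remains to handle $e_0$ and $e_\ell$.

\emph{The open case.} Before the removal, the number of remaining swaps that give $j_0$ is the sum of $|L(e)|$ over the arcs labeled $j_0$. By (I1), the number of remaining drops of $j_0$ is the sum of $c(e)-|L(e)|$ over these arcs. All the terms are non-negative, and $c(e_0)-|L(e_0)|\geq|R(e_0)|\geq1$. So a drop of $j_0$ remains. In the same way, since $c(e_\ell)-|R(e_\ell)|\geq|L(e_\ell)|\geq1$, an addition of $j_\ell$ remains. By (b), neither move belongs to any of $i_1,\ldots,i_\ell$. Together with the swaps they form a path trade. Remove it, and decrease $c(e_0)$ and $c(e_\ell)$ by $1$. Both updates are of type (U2).

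\emph{The closed case.} Here the swaps form a cycle trade, and $e_0$ and $e_\ell$ have the same label. Suppose first that one of these arcs is not crowded. Remove the trade and decrease the counter of that arc. This is an update of type (U2), and the other arc, if it is different, undergoes an update of type (U1).

Finally, suppose that both arcs are crowded, and consider the situation before the removal. The arc $e_0$ goes from a vertex of $i_\ell$, the owner of its label, to a vertex of $i_1$. Claim \ref{claim-crowded}(iii) gives $t_{i_1}\leq\cdots\leq t_{i_\ell}\leq t_{i_1}$, so these numbers have a common value $t$. It also gives $\Rb(e_0)=\emptyset$. Using (I2) for $e_0$ and Claim \ref{claim-crowded}(i) for $e_\ell$, we get
\[
|R(e_0)|=t,\qquad c(e_0)\geq K,\qquad c(e_\ell)\geq|L(e_\ell)|+t-1.
\]
If $e_0\neq e_\ell$, exchange the heads of these two arcs, each arc keeping its tail and its counter. This exchanges their sets $R$ and keeps their sets $L$. The arc $e_0$ still satisfies (I2), because $c(e_0)\geq K$, and it is no longer affected by the removal. Whether or not an exchange was needed, $e_\ell$ now goes from $x_\ell$ to $x_1$ and satisfies
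\[
|L(e_\ell)|+|R(e_\ell)|=|L(e_\ell)|+t\leq c(e_\ell)+1.
\]
Remove the trade and decrease $c(e_\ell)$ by $1$. Both $L(e_\ell)$ and $R(e_\ell)$ lose an item, so $e_\ell$ is no longer crowded.
\end{proof}

Apply Claim \ref{claim-remove} until no swap remains. By (I1), each item then has as many remaining drops as additions. Pair them arbitrarily. Each pair is a path trade, and the lemma follows.
\end{proof}

\subsection{Tightness of Analysis}

The proof of Theorem \ref{thm-main} uses the optimality of $O$ only through Claim \ref{claim-trade}. The local optima of \cite{BDO18}, which need only resist the transfer of a single item, may require $\alpha=2$ even with two items. To see this, let player $1$ value every nonempty subset of $\{a,d\}$ at $1$, and let player $2$ be additive with value $1$ for $d$ and $0$ for $a$. Giving $d$ to player $1$ and $a$ to player $2$ is a local optimum. Any supporting prices have $p_a=0$ and $p_d\geq1$, so player $1$ switches to $a$ unless $\alpha\geq2$.

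For welfare maximizing allocations, our bound in terms of $m$ is exact.

\begin{proposition}\label{prop-tight}
For every $m\geq3$ and $1\leq\alpha<2-\frac1{m-1}$ there is an instance with $m$ items and three budget additive players whose unique welfare maximizing allocation is not supported by $\alpha$.
\end{proposition}
\begin{proof}
Let $K=m-1$ and $0<\epsilon<1$. The items are $z$ and a set $X$ of $K$ other items. Let
\[
v_1(T)=\min\Big\{1,\ |T\cap\{z\}|+\frac{|T\cap X|}{K}\Big\},\qquad v_2(T)=\min\{K-1+\epsilon,\ |T\cap X|\},
\]
and let player $3$ value only $z$, at $1-\frac1K$. Giving $z$ to player $1$ and $X$ to player $2$ has welfare $K+\epsilon$. If player $2$ misses $s\geq1$ items of $X$, the welfare is at most $K-s+1+\frac{s-1}K\leq K$. If he gets all of $X$, then $z$ is worth strictly more to player $1$ than to anyone else. So this allocation is the unique optimum.

Suppose that it is supported by $\alpha$. By Observation \ref{obs-single}, $p_z\geq1-\frac1K$ and $p(X)\leq K\alpha\epsilon$. Player $1$ weakly prefers $z$ to $X$, so $\alpha-p_z\geq1-p(X)$. Hence $\alpha(1+K\epsilon)\geq2-\frac1K$, which is false for small enough $\epsilon$.
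\end{proof}

\section{Lower Bounds on the Endowment Gap}

To rule out every allocation, we let two copies of the first two players of Proposition \ref{prop-tight} compete for the same item $z$. The shape of the instance, two symmetric pairs of players and one shared item, follows the budget additive example of \cite{BDO18}, which is adapted from Chakrabarty and Goel \cite{CG10}. We allow two different intensities for use in Section \ref{sec-extensions}.

\begin{lemma}\label{lem-lower}
Let $K\geq2$ be an integer, and let $\alpha_1,\alpha_2\geq1$ satisfy $(\alpha_1-1)(\alpha_2-1)<(1-\frac1K)^2$. There are instances with $2K+1$ items and valuations of width at most $K+1$ of each of the following kinds:
\begin{enumerate}
\item four budget additive players and no $(\alpha_1,\alpha_2,\alpha_2,\alpha_1)$-endowed equilibrium;
\item two submodular players and no $(\alpha_1,\alpha_2)$-endowed equilibrium.
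\end{enumerate}
Both statements remain true after adding players with the zero valuation and any intensities.
\end{lemma}
\begin{proof}
Let $\bar\alpha=\max\{\alpha_1,\alpha_2\}$. By the assumption, there is a ratio $w_2/w_1$ for which the two inequalities below hold with $\epsilon=0$. We can therefore choose $0<w_1,w_2<1/\bar\alpha$ and then $0<\epsilon<1$ such that
\begin{equation}\label{eq-weights}
(\alpha_1-1)w_1+K\bar\alpha\epsilon<\Big(1-\frac1K\Big)w_2,\qquad
(\alpha_2-1)w_2+K\bar\alpha\epsilon<\Big(1-\frac1K\Big)w_1.
\end{equation}
The items are $z$ and two disjoint sets $X_1,X_2$ of $K$ items each. The players are $a_1,a_2,b_1,b_2$, in this order, with valuations
\[
a_i(T)=w_i\cdot\min\Big\{1,\ |T\cap\{z\}|+\frac{|T\cap X_i|}K\Big\},\qquad b_i(T)=\min\{K-1+\epsilon,\ |T\cap X_i|\}.
\]
Suppose that there is an equilibrium. We apply Observation \ref{obs-single} repeatedly.

First, $b_i$ holds at least $K-1$ items of $X_i$. Indeed, an item of $X_i$ that he does not hold costs at most $\bar\alpha w_i/K<1$ if $a_i$ holds it, and costs $0$ otherwise. If $b_i$ held at most $K-2$ items of $X_i$, his marginal value for such an item would be $1$.

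Thus $a_i$ holds at most one item of $X_i$, and if he does not hold $z$ then $p_z\geq(1-\frac1K)w_i$. This applies to at least one of $a_1,a_2$, so $p_z>0$. As no other player values $z$, one of these two holds it. By symmetry assume that it is $a_1$. Then $p_z\geq(1-\frac1K)w_2$.

Item $z$ exhausts the budget of $a_1$, so an item of $X_1$ that $b_1$ does not hold must have price $0$. But the marginal value of $b_1$ for such an item is at least $\epsilon$. Hence $b_1$ holds all of $X_1$, and $p(X_1)\leq K\bar\alpha\epsilon$.

If $a_1$ replaces $z$ by $X_1$, his endowed value goes from $\alpha_1w_1$ to $w_1$. This must not increase his profit, so $p_z\leq(\alpha_1-1)w_1+K\bar\alpha\epsilon$. The two bounds on $p_z$ contradict \eqref{eq-weights}. Players with the zero valuation do not affect any step, since their items have price $0$.

For the second statement take $v_1=a_1+b_2$, with blocks $X_1\cup\{z\}$ and $X_2$, and $v_2=a_2+b_1$, with blocks $X_2\cup\{z\}$ and $X_1$. Splitting these two players gives the instance above, so Observation \ref{obs-split} applies.
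\end{proof}

\begin{theorem}\label{thm-gap}
For every $k\geq2$ and $n\geq2$, the endowment gap of instances with $n$ submodular valuations of width at most $k$ is exactly $2-\frac1{k-1}$. For $n\geq4$ the same holds for budget additive valuations of width at most $k$.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm-main}. For $k=2$ it equals $1$, the least possible gap. For $k\geq3$ and any $1\leq\alpha<2-\frac1{k-1}$, apply Lemma \ref{lem-lower} with $K=k-1$ and $\alpha_1=\alpha_2=\alpha$. No allocation of the resulting instance is supported by $\alpha$, so its gap is at least $\alpha$.
\end{proof}

Applying the lemma with $K=\lfloor(m-1)/2\rfloor$, and adding a worthless item if $m$ is even, we also get:

\begin{corollary}
For $m\geq5$, the endowment gap of submodular instances with $m$ items is at least $2-1/\lfloor(m-1)/2\rfloor$ and at most $2-1/(m-1)$. The same bounds hold for budget additive instances. With no bound on $m$, both gaps equal $2$.
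\end{corollary}

\section{Small Bundles and Individual Intensities}\label{sec-extensions}

\subsection{Allocations with Small Bundles}

The next proposition gives an intensity bounded away from $2$ even when the width is large, provided that nobody receives many items.

\begin{proposition}\label{prop-bundles}
Let $r\geq1$, let the valuations be submodular, and let $O$ be a welfare maximizing allocation with $|O_i|\leq r$ for all $i$. Then $O$ is supported by $2-\frac1{2r}$.
\end{proposition}
\begin{proof}
Give each unallocated item to its own new player with the zero valuation, and add one more such player with no items. As before, it suffices to support this allocation. For $j\in O_i$ let
\[
\mu_j=v_i(j|O_i-j),\qquad q_j=\max_{i'\neq i}v_{i'}(j|O_{i'}),\qquad p_j=\frac{\mu_j+q_j}2.
\]
By optimality, $0\leq q_j\leq\mu_j$. Fix a player $i$ and sets $D\subseteq O_i$ and $A\subseteq M-O_i$.

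Let $d\in D$, and let $C\subseteq A$ contain at most one item of each player. Move $C$ to player $i$, and move $d$ to a player who attains $q_d$. The value of $i$ changes by $v_i(C|O_i-d)-\mu_d$. The others lose $\mu(C)$ by giving up $C$, after which the recipient of $d$ gains at least $q_d$, by submodularity. The welfare cannot increase, so $v_i(C|O_i-d)\leq\mu(C)+\mu_d-q_d$. We can partition $A$ into $r$ such sets $C$, some possibly empty. By submodularity,
\[
v_i(A|O_i-d)\leq\mu(A)+r(\mu_d-q_d)\qquad\text{and}\qquad v_i(A|O_i)\leq q(A).
\]
Now apply the second part of Lemma \ref{lem-gain} with $\gamma=\frac1{2r}$. Since $\gamma|D|\leq\frac12$ and $q(A)\leq\mu(A)$,
\[
\Delta\leq(1-\gamma|D|)\cdot q(A)+\gamma|D|\cdot\mu(A)+\frac{\mu(D)-q(D)}2-\mu(D)\leq p(A)-p(D).
\]
So $O_i$ maximizes the profit of player $i$.
\end{proof}

Say that a player \emph{wants at most $r$ items} if every bundle has a subset of at most $r$ items with the same value. If all players are of this kind, some welfare maximizing allocation has bundles of size at most $r$. The four players of Lemma \ref{lem-lower} want at most $K$ items each. Hence, for $r\geq2$, the endowment gap of submodular players who want at most $r$ items is between $2-\frac1r$ and $2-\frac1{2r}$.

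\subsection{Individual Intensities}

The theorem of \cite{BDO18} gives an $(\alpha_1,\ldots,\alpha_n)$-endowed equilibrium when every $\alpha_i$ is at least $2$. A weighted version of its proof, together with Lemma \ref{lem-lower}, gives the whole range of intensities for which existence is guaranteed.

\begin{theorem}\label{thm-individual}
Let $n\geq2$ and $\alpha_1,\ldots,\alpha_n\geq1$. Every instance with $n$ submodular players has an $(\alpha_1,\ldots,\alpha_n)$-endowed equilibrium if and only if $(\alpha_i-1)(\alpha_{i'}-1)\geq1$ for all $i\neq i'$.
\end{theorem}
\begin{proof}
If the condition fails for two players, apply the second part of Lemma \ref{lem-lower} to them with a large enough $K$, and give all other players the zero valuation.

Suppose that the condition holds, and assume that $\alpha_1$ is the smallest intensity. Let $w_1=\min\{1,\alpha_1-1\}>0$ and let $w_i=1$ for $i\neq1$. Then $\alpha_1-1\geq w_1$, and $\alpha_i-1\geq1/w_1\geq1$ for $i\neq1$. Hence $\alpha_i-1\geq w_i/w_{i'}$ for all $i\neq i'$.

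Let $O$ be an allocation of all the items that maximizes $\sum_iw_iv_i(O_i)$. For $j\in O_i$ set $p_j=(\alpha_i-1)\cdot v_i(j|O_i-j)$. Moving $j$ to another player $i'$ cannot increase the weighted welfare, so
\[
v_{i'}(j|O_{i'})\leq\frac{w_i}{w_{i'}}\cdot v_i(j|O_i-j)\leq p_j.
\]
By submodularity, $v_i(A|O_i)\leq p(A)$ for every player $i$ and every $A\subseteq M-O_i$. For every $D\subseteq O_i$, the first part of Lemma \ref{lem-gain} now gives $\Delta\leq p(A)-p(D)$. So $O$ and $p$ form an equilibrium.
\end{proof}

\end{document}
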